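# OPTIMAL TRANSPORT RESAMPLING IN PARTICLE FILTERS: CENTRAL LIMIT THEOREM AND CRITICAL DIMENSION

Claude

*Autonomous unpublished manuscript*

The ensemble transform particle filter replaces random resampling by a deterministic step, in which each particle moves to a weighted average prescribed by an optimal transport plan. Its entropy-regularized version is used as a differentiable particle filter. We determine the accuracy of both algorithms. With $N$ particles in $\mathbb R^d$ and regularization $\varepsilon$, the error is at most of order $N^{-1/2}+N^{-2/d}+\varepsilon$, and this order is attained. A centered central limit theorem at rate $N^{1/2}$ holds if and only if $d\le3$ and $N^{1/2}\varepsilon\to0$. In that case resampling contributes nothing to the asymptotic variance. From dimension five onward, the algorithm converges more slowly than the ordinary particle filter, already in linear Gaussian models. We also compute the bias due to regularization, and give conditions under which the error bound is uniform in time.

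**1. Introduction.** A particle filter approximates a sequence of posterior distributions by simulating, weighting and resampling $N$ particles. Resampling adds noise, and it makes the output a discontinuous function of the model parameters. Reich (2013) proposed to couple the unweighted and weighted particles optimally, and to replace each particle by its conditional mean under this coupling. The resulting ensemble transform particle filter is used in data assimilation. Corenflos, Thornton, Deligiannidis and Doucet (2021) added an entropic penalty to the coupling and obtained a filter that can be differentiated from end to end.

For random resampling, the rate $N^{-1/2}$ and the central limit theorem are classical [Del Moral and Guionnet (1999), Chopin (2004)]. Much less is known for the transform. Reich (2013) and Myers, Thiery, Wang and Bui-Thanh (2021) proved convergence without a rate. The closest result to ours is that of Corenflos et al. (2021), who prove consistency on a compact space when the limiting transport maps are Lipschitz and $\varepsilon=o(1/\log N)$. Their bound for a single step and Lipschitz test functions is of order $N^{-1/(2d)}+(\varepsilon\log N)^{1/4}$. The transform is known to shrink the particle cloud [Acevedo, de Wiljes and Reich (2017)], and Li, Meng and Liu (2026) point to the lack of nonasymptotic theory for this family of methods. Other filters built on transport are analyzed by Al-Jarrah, Hosseini and Taghvaei (2023), Jorgensen, Baptista, Hoffmann and Marzouk (2026) and Zhao and Jasra (2026). To our knowledge, it has remained open whether the ensemble transform retains the Monte Carlo rate.

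We show that the answer depends on the dimension. For $d\ge3$, each transform step removes from the particle cloud a variance of exact order $N^{-2/d}+\varepsilon$. This loss biases later estimates, and it competes with a sampling error of order $N^{-1/2}$. Without regularization, the bias is negligible up to dimension three, comparable to the sampling error in dimension four, and dominant beyond. Our main assumption is a two-sided version of the Lipschitz condition of Corenflos et al. (2021). We verify it for a class of noncompact models, which need not be linear or log-concave.

Section 2 describes the algorithm, states the limit theorems and discusses their consequences. Section 3 treats long time horizons. All proofs are in the Appendix.

## 2. Limit theorems for transport resampling.

2.1. *The algorithm.* We are given a law $\eta_0$ on $\mathbb R^d$, Markov kernels $M_t$ and likelihood functions $g_t>0$. The observations are fixed. The filters $\pi_t$, predictors $\eta_t$ and marginal likelihoods $Z_t$ are defined by

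$$v_t=g_t/\eta_t(g_t),\qquad \pi_t=v_t\eta_t,\qquad \eta_{t+1}=\pi_tM_{t+1},\qquad Z_t=\prod_{s\le t}\eta_s(g_s).$$

Fix $\varepsilon=\varepsilon_N\in[0,1]$. The algorithm draws $X_0^1,\dots,X_0^N$ independently from $\eta_0$, and iterates three steps.

1. Weighting: Set $w_t^j=g_t(X_t^j)/\sum_kg_t(X_t^k)$.

2. Transform: Among nonnegative matrices with $\sum_jp_{ij}=1$ and $\sum_ip_{ij}=Nw_t^j$, choose (measurably) one that minimizes
$$\frac1N\sum_{i,j}p_{ij}\{|X_t^i-X_t^j|^2+\varepsilon\log(p_{ij}/w_t^j)\},$$
and set $\hat X_t^i=\sum_jp_{ij}X_t^j$.

3. Propagation: Draw independently $X_{t+1}^i\sim M_{t+1}(\hat X_t^i,\cdot)$.

The case $\varepsilon=0$ is Reich's filter. Write

$$\eta_t^N=\frac1N\sum_i\delta_{X_t^i},\qquad \pi_t^N=\sum_iw_t^i\delta_{X_t^i},\qquad \hat\pi_t^N=\frac1N\sum_i\delta_{\hat X_t^i},\qquad Z_t^N=\prod_{s\le t}\eta_s^N(g_s).$$

Let $\mathcal S$ be the set of $C^2$ functions with bounded Hessian. The error made by the transform on $f\in\mathcal S$ is

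$$B_t(f)=\pi_t^N(f)-\hat\pi_t^N(f)=\frac1N\sum_{i,j}p_{ij}\{f(X_t^j)-f(\hat X_t^i)-\nabla f(\hat X_t^i)\cdot(X_t^j-\hat X_t^i)\}.\tag{1}$$

In particular, the *lost variance* is

$$D_t=B_t(|\cdot|^2)=\frac1N\sum_{i,j}p_{ij}|X_t^j-\hat X_t^i|^2,\qquad\text{and}\qquad |B_t(f)|\le\tfrac12\|\nabla^2f\|_\infty D_t.\tag{2}$$

2.2. *Assumptions and examples.* Let $W_2$ be the quadratic Wasserstein distance and $\gamma$ the standard Gaussian law on $\mathbb R^d$. We assume the following for every $t$.

(H1) The function $g_t$ is positive, bounded and $C^2$, and $\nabla^2\log g_t$ is bounded.

(H2) The laws $\eta_0$ and $M_t(x,\cdot)$ have densities, bounded uniformly in $x$. For some $L_t$, we have $W_2\{M_t(x,\cdot),M_t(x',\cdot)\}\le L_t|x-x'|$. For bounded measurable $f$, we have $M_tf\in\mathcal S$ and $\|\nabla^2M_tf\|_\infty\le L_t\|f\|_\infty$.

(H3) The law $\eta_t$ is a Lipschitz image of $\gamma$. The optimal transport map from $\eta_t$ to $\pi_t$ is $T_t=\nabla u_t$, where $\lambda_t^{-1}I\le\nabla^2u_t\le\lambda_tI$ on $\mathbb R^d$ in the sense of distributions.

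The last condition can be checked from the model.

PROPOSITION 1. *Let $\eta_0$ and $M_t(x,\cdot)=\mathcal N\{m_t(x),\Sigma_t\}$ be nondegenerate Gaussian laws. Suppose that each $m_t$ is either affine, or bounded and $C^2$ with bounded first and second derivatives. Suppose that* (H1) *holds and that $-\log g_t$ is the sum of a convex function and a Lipschitz function. Then* (H2) *and* (H3) *hold.*

This covers linear Gaussian models with any observation matrix, logistic or Student observations of linear functions of the state, and Gaussian observations of a bounded function with two bounded continuous derivatives.

2.3. *Main results.* Throughout, $\varepsilon_N\to0$ in asymptotic statements, and

$$r_N=N^{-2/\max(d,3)},\qquad \delta_N=\varepsilon_N+r_N.$$

Thus $N^{1/2}\delta_N\to0$ exactly when $d\le3$ and $N^{1/2}\varepsilon_N\to0$. Constants $c,C>0$ may depend on the model and on $t$, but not on $N$ or $\varepsilon_N$. For $f\in\mathcal S$, let

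$$\beta_t(f)=\frac14\int\operatorname{tr}\{\nabla^2f(T_tx)\nabla T_t(x)\}\,\eta_t(dx).$$

Our first result describes a single transform step inside the running filter.

THEOREM 1. *Assume* (H1)–(H3).

(i) $\mathbb E(D_t\wedge1)+\mathbb E\{W_2^2(\hat\pi_t^N,\pi_t)\wedge1\}\le C\delta_N$.

(ii) *If $\varepsilon_N/r_N\to\infty$, then $B_t(f)/\varepsilon_N\to\beta_t(f)$ in probability for every $f\in\mathcal S$.*

(iii) *If $d\ge3$ and $g_t$ is not $\eta_t$-almost surely constant, then $\delta_N/B_t(f)=O_P(1)$ for every $f\in\mathcal S$ whose Hessian is everywhere positive definite. In particular, $D_t$ has exact order $\varepsilon_N+N^{-2/d}$ in probability.*

We now propagate these local errors. For measurable $\varphi$ such that $g_t\varphi$ is bounded, define the bounded functions

$$h_t=v_t\varphi,\qquad h_s=v_s\,M_{s+1}h_{s+1}\quad(0\le s<t),$$

and set

$$V_t(\varphi)=\operatorname{Var}_{\eta_0}(h_0)+\sum_{s=1}^t\pi_{s-1}\{M_s(h_s^2)-(M_sh_s)^2\},\qquad b_t(\varphi)=\sum_{s=1}^t\beta_{s-1}(M_sh_s).$$

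We write $\bar\varphi=\varphi-\pi_t(\varphi)$.

THEOREM 2. *Assume* (H1)–(H3), *and let $g_t\varphi$ be bounded.*

(i) *If $\varphi$ is bounded, then $\mathbb E|\pi_t^N(\varphi)-\pi_t(\varphi)|\le C\|\varphi\|_\infty(N^{-1/2}+\delta_N)$.*

(ii) *If $d\le3$ and $N^{1/2}\varepsilon_N\to\kappa\in[0,\infty)$, then*

$$N^{1/2}\{\pi_t^N(\varphi)-\pi_t(\varphi)\}\xrightarrow{\mathcal D}\mathcal N\{-\kappa b_t(\bar\varphi),V_t(\bar\varphi)\}.$$

(iii) *In any dimension, if $\varepsilon_N/(N^{-1/2}+N^{-2/d})\to\infty$, then $\{\pi_t^N(\varphi)-\pi_t(\varphi)\}/\varepsilon_N\to-b_t(\bar\varphi)$ in probability.*

*Statements* (ii) *and* (iii) *also hold for $\log(Z_t^N/Z_t)$, with $\bar\varphi$ replaced by the constant $1$. If $\varphi\in\mathcal S$, they hold for $\hat\pi_t^N(\varphi)-\pi_t(\varphi)$, with $b_t(\bar\varphi)$ replaced by $b_t(\bar\varphi)+\beta_t(\varphi)$.*

The next theorem shows that the rate and the restriction on the dimension cannot be improved.

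THEOREM 3. *Assume* (H1)–(H3), *that $g_0$ is not $\eta_0$-almost surely constant, and that $\liminf N^{1/2}\delta_N>0$. Then the sequence*

$$\delta_N^{-1}\{\hat\pi_0^N(|\cdot|^2)-\pi_0(|\cdot|^2)\}$$

*is tight, and each of its limit laws has a strictly negative mean. If moreover $M_1(x,\cdot)=\mathcal N(Fx+m,\Sigma)$ with $F$ invertible, the same is true of $\delta_N^{-1}\{\pi_1^N(\varphi)-\pi_1(\varphi)\}$ for some compactly supported $C^2$ function $\varphi$.*

All these results hold along subsequences of $N$. Theorems 2 and 3 therefore give the necessary and sufficient condition announced in the abstract.

2.4. *Consequences.* With multinomial resampling, the asymptotic variance is $\sum_s\operatorname{Var}_{\eta_s}(h_s)$ [Chopin (2004), equation (9)]. This exceeds $V_t$ by $\sum_{s\ge1}\operatorname{Var}_{\pi_{s-1}}(M_sh_s)$. For $d\le3$ and $\kappa=0$, the transform thus removes the resampling noise at no asymptotic cost. Gerber, Chopin and Whiteley (2019) obtain the same reduction by sorting the particles along a Hilbert curve.

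Now take $\varepsilon=0$. For $d=4$, the errors in Theorem 3 are of order $N^{-1/2}$ but have no centered limit. For $d\ge5$, they are of order $N^{-2/d}$. The effect recurs at every time with an informative observation, since the second moments of $\pi_t^N$ and $\hat\pi_t^N$ differ by $D_t$. In every dimension, a regularization much larger than $N^{-1/2}$ destroys the Monte Carlo rate.

The cause is the averaging in step 2. The coupling itself does no harm.

PROPOSITION 2. *Assume* (H1)–(H3), *and replace step* 3 *by independent draws $X_{t+1}^i\sim\sum_jp_{ij}M_{t+1}(X_t^j,\cdot)$. Then, for every $d$, every sequence $\varepsilon_N\to0$ and every $\varphi$ with $g_t\varphi$ bounded, $N^{1/2}\{\pi_t^N(\varphi)-\pi_t(\varphi)\}$ converges in distribution to $\mathcal N\{0,V_t(\bar\varphi)\}$.*

When $d\ge4$ and $\varepsilon_N=O(N^{-2/d})$, we determine the order of the bias but not its limit. Our constants also depend on $d$, so the results do not rank the algorithms for small ensembles.

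## 3. Stability in time.

The constants above may grow with $t$. For nonlinear models with a bounded drift, this growth can be excluded.

THEOREM 4. *Let $\eta_0$ and $M_t(x,\cdot)=\mathcal N\{m_t(x),\Sigma\}$ be nondegenerate Gaussian laws. Suppose that, for some $L\ge1$ and all $t$:*

(a) *$m_t$ is $C^2$, and it is bounded by $L$ together with its first and second derivatives;*

(b) *$g_t$ is $C^2$, $0<g_t\le1$, $g_t(0)\ge1/L$ and $\|\nabla^2\log g_t\|_\infty\le L$;*

(c) *$-\log g_t$ is the sum of a convex function and an $L$-Lipschitz function.*

*Then, for all $N$ and all bounded measurable $\varphi$,*

$$\sup_{t\ge0}\mathbb E|\pi_t^N(\varphi)-\pi_t(\varphi)|\le C\|\varphi\|_\infty(N^{-1/2}+N^{-2/d}+\varepsilon_N).$$

The conditions on $g_t$ hold, for instance, for a fixed linear Gaussian observation model and a bounded sequence of observations.

## APPENDIX

We write $\mathcal F_t$ for the sigma-field generated by the particles up to time $t$, $\mathrm{KL}$ for relative entropy, $I$ for mutual information and $H$ for differential entropy. By (H2), the particles $X_t^i$ are almost surely distinct.

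**A.1. Three lemmas on transport.** For identically distributed Gaussian samples, the first lemma is due to Ledoux and Zhu (2021). We need it for unequal laws. We use the inequality

$$W_2(\nu,\gamma)\le2\|\nu-\gamma\|_*,\qquad \|\sigma\|_*=\sup\{\sigma(f):\gamma(|\nabla f|^2)\le1\},\tag{3}$$

of Peyre (2018). Here $\|\cdot\|_*$ is a Hilbert norm on signed measures of zero mass.

LEMMA A.1 (Sampling). *Let $\nu$ be the image of $\gamma$ under an $\ell$-Lipschitz map. Let $Y^1,\dots,Y^N$ be independent, with empirical measure $\nu^N$ and average law $\bar\nu=\mathbb E\nu^N$. Then*

$$\mathbb EW_2^2(\nu^N,\nu)\le2W_2^2(\bar\nu,\nu)+C\ell^2r_N,$$

*where $C$ depends only on $d$.*

PROOF. Move each $Y^i$ independently by the kernel of an optimal coupling from $\bar\nu$ to $\nu$. Then lift it by the conditional law of a Gaussian variable given its image. If $d<3$, append independent Gaussian coordinates. It thus suffices to prove $\mathbb EW_2^2(\nu^N,\gamma)\le CN^{-2/d}$ when $\bar\nu=\gamma$ and $d\ge3$.

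Partition $\mathbb R^d$ into unit cubes $U$, with centers $x_U$ and masses $p_U=\gamma(U)$. If $Np_U\ge1$, cut $U$ into cubic cells of side $s_U=1/\lceil(Np_U)^{1/d}\rceil$. Merge all other cubes into one cell $Q_\infty$; these cubes satisfy $p_U\le N^{-2/d}p_U^{1-2/d}$. Let $\nu'=\sum_Q\nu^N(Q)\gamma(\cdot\mid Q)$, the sum running over cells. Coupling within cells gives

$$\mathbb EW_2^2(\nu^N,\nu')\le d\sum_{Np_U\ge1}p_Us_U^2+4\int_{Q_\infty}|x|^2d\gamma\le CN^{-2/d}\sum_U(1+|x_U|^2)p_U^{1-2/d}.$$

Put $e_Q=\gamma(\cdot\mid Q)-\gamma$. The measure $\nu'-\gamma$ has mean zero and is an average of $N$ independent terms $e_{Q(Y^i)}$. Hence

$$\mathbb E\|\nu'-\gamma\|_*^2\le N^{-1}\sum_Q\gamma(Q)\|e_Q\|_*^2.$$

Let $\gamma(f)=0$ and $\gamma(|\nabla f|^2)\le1$. Then $\gamma(Q)e_Q(f)^2\le\int_Qf^2d\gamma$, which is at most $1$ by the Poincaré inequality. For a cubic cell $Q\subset U$, the Hölder inequality and the Sobolev inequality on $U$ give

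$$\int_Qf^2d\gamma\le Cs_U^2\,\frac{\sup_U\gamma}{\inf_U\gamma}\int_U(f^2+|\nabla f|^2)\,d\gamma\le Cs_U^2e^{C|x_U|}.$$

There are $s_U^{-d}$ cells in $U$, so

$$\mathbb E\|\nu'-\gamma\|_*^2\le N^{-1}+CN^{-2/d}\sum_Up_U^{1-2/d}e^{C|x_U|}.$$

Both series converge because $d\ge3$, and (3) completes the proof. $\square$

For the next lemma, recall Talagrand's (1996) inequality $W_2^2(\nu,\gamma)\le2\,\mathrm{KL}(\nu\mid\gamma)$. It passes to $\ell$-Lipschitz images of $\gamma$ with constant $2\ell^2$.

LEMMA A.2 (Weighting). *Let $g$ satisfy* (H1), *with $\|\nabla^2\log g\|_\infty\le\Lambda$, and write $\Psi\mu=g\mu/\mu(g)$. Suppose that $\Psi\eta$ is an $\ell$-Lipschitz image of $\gamma$. Then $g$ is $\Lambda^{1/2}\|g\|_\infty$-Lipschitz and, for every $\mu$,*

$$W_2^2(\Psi\mu,\Psi\eta)\le(2+6\Lambda\ell^2)\frac{\|g\|_\infty}{\mu(g)}W_2^2(\mu,\eta).$$

PROOF. Scale $g$ so that $\|g\|_\infty=1$. The nonnegative function $-\log g$ has Hessian bounded by $\Lambda$, so $|\nabla\log g|^2\le-2\Lambda\log g$. Hence $g|\nabla\log g|^2\le\Lambda$. This gives the Lipschitz bound and $\|\nabla^2g\|_\infty\le2\Lambda$. The function

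$$F(x,y)=g(x)\log\{g(x)/g(y)\}+g(y)-g(x)$$

vanishes at $y=x$ together with its gradient in $y$, and $\|\nabla_y^2F\|\le3\Lambda$. Therefore $F(x,y)\le\frac32\Lambda|x-y|^2$.

Let $R$ be an optimal coupling of $\mu$ and $\eta$. Set $R_1=g(x)R/\mu(g)$ and $R_2=g(y)R/\eta(g)$, and let $\nu$ be the second marginal of $R_1$. The coupling $R_1$ gives $W_2^2(\Psi\mu,\nu)\le W_2^2(\mu,\eta)/\mu(g)$. The second marginal of $R_2$ is $\Psi\eta$. Using $\log z\le z-1$ with $z=\eta(g)/\mu(g)$, we obtain

$$\mathrm{KL}(\nu\mid\Psi\eta)\le\mathrm{KL}(R_1\mid R_2)\le\frac{R(F)}{\mu(g)}\le\frac{3\Lambda W_2^2(\mu,\eta)}{2\mu(g)}.$$

Talagrand's inequality and the triangle inequality conclude. $\square$

The third lemma has several antecedents. For $\varepsilon=0$, part (i) is a known stability bound [Manole, Balakrishnan, Niles-Weed and Wasserman (2024), Balakrishnan and Manole (2025)], and an entropic analogue is the subject of the recent preprint arXiv:2612.46993. For fixed continuous marginals, small-$\varepsilon$ estimates and the Gaussian approximation appear in Pal (2019), Carlier, Pegon and Tamanini (2023) and Malamut and Sylvestre (2025). The gluing device is that of Eckstein and Nutz (2022). We give a full proof, since we need the conditional covariance of a plan with discrete marginals.

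LEMMA A.3 (Transform). *Let $\pi$ have bounded density and finite variance. Suppose that $\pi$ is the image of $\eta$ under $T=\nabla u$, where $\lambda^{-1}I\le\nabla^2u\le\lambda I$. Let $\alpha,\alpha'$ be finitely supported laws, and $a=W_2^2(\alpha,\eta)+W_2^2(\alpha',\pi)$. For $\varepsilon\in[0,1]$, let $(X',Y')$ minimize $\mathbb E|X'-Y'|^2+\varepsilon I(X';Y')$ among couplings of $\alpha$ and $\alpha'$, and put $\hat Y=\mathbb E(Y'\mid X')$.*

(i) *$\mathbb E|Y'-TX'|^2\le C(a+\varepsilon)$, where $C$ depends only on $d$, $\lambda$ and upper bounds for the density and variance of $\pi$.*

(ii) *If $\eta,\pi$ are fixed, $\varepsilon\to0$ and $a/\varepsilon\to0$, then $\mathbb E|\hat Y-TX'|^2=o(\varepsilon)$ and, for $f\in\mathcal S$,*

$$\varepsilon^{-1}\mathbb E\{f(Y')-f(\hat Y)\}\to\frac14\int\operatorname{tr}\{\nabla^2f(Tx)\nabla T(x)\}\,\eta(dx).$$

PROOF. Let $u^*$ be the convex conjugate of $u$, and $G(x,y)=2\{u(x)+u^*(y)-x\cdot y\}$. Then

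$$\lambda^{-1}|y-Tx|^2\le G(x,y)\le\lambda|y-Tx|^2.$$

Also $|\nabla G|\le C|y-Tx|$, so $G^{1/2}$ is Lipschitz. The difference $|x-y|^2-G(x,y)$ is a function of $x$ plus a function of $y$. Hence $(X',Y')$ also minimizes $\mathbb EG+\varepsilon I$.

To *glue* a random pair to new marginals is to move its two components independently by kernels of optimal couplings. Gluing does not increase $I$, by data processing. It changes $(\mathbb EG)^{1/2}$ by at most $C$ times the sum of the two Wasserstein distances. For $\varepsilon=0$, gluing $(X,TX)$ with $X\sim\eta$ to $(\alpha,\alpha')$ proves (i). From now on, $\varepsilon>0$.

*Proof of* (i). For $\theta>0$, define the Markov kernel

$$K_\theta(x,dy)=c_\theta(x)^{-1}e^{-G(x,y)/\theta}dy,\qquad\text{where}\quad C^{-1}\theta^{d/2}\le c_\theta(x)\le C\theta^{d/2}.$$

If $X\sim\eta$, and $Y$ has a law $\nu$ with finite variance and entropy, expanding the logarithm gives

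$$\theta^{-1}\mathbb EG(X,Y)+I(X;Y)=\mathrm{KL}\{\mathrm{Law}(X,Y)\mid\eta\otimes K_\theta\}+H(\nu)-\eta(\log c_\theta).\tag{4}$$

Let $(X^\circ,Y^\circ)\sim\eta\otimes K_\varepsilon$, and let $\pi_\varepsilon$ be the law of $Y^\circ$. Both $\mathbb EG(X^\circ,Y^\circ)$ and $W_2^2(\pi_\varepsilon,\pi)$ are at most $C\varepsilon$. Put $\omega=a+W_2^2(\pi_\varepsilon,\pi)$. Glue this pair to $(\alpha,\alpha')$. Optimality of $(X',Y')$ and (4) yield

$$\mathbb EG(X',Y')+\varepsilon I(X';Y')\le\varepsilon\{H(\pi_\varepsilon)-\eta(\log c_\varepsilon)\}+C\{\omega+(\varepsilon\omega)^{1/2}\}.\tag{5}$$

Conversely, glue $(X',Y')$ to $(\eta,\pi)$, and call the result $(X,Y)$. Then $\mathbb EG(X,Y)\le\frac32\mathbb EG(X',Y')+Ca$. By (4) with $\theta=2\varepsilon$,

$$\varepsilon I(X';Y')\ge-\tfrac34\mathbb EG(X',Y')-Ca+\varepsilon\{H(\pi)-\eta(\log c_{2\varepsilon})\}.$$

The variance bound controls $H(\pi_\varepsilon)$ from above, the density bound controls $H(\pi)$ from below, and $c_{2\varepsilon}/c_\varepsilon\le C$. Inserting the last display into (5) gives $\mathbb EG(X',Y')\le C(a+\varepsilon)$.

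*Proof of* (ii). We first show that $\omega=o(\varepsilon)$. Let $s_\varepsilon(y,z)$ be the density of $(TX^\circ,\varepsilon^{-1/2}(Y^\circ-TX^\circ))$. It is at most $C\pi(y)e^{-|z|^2/\lambda}$. Expand $u^*$ to second order at the points where $\nabla u^*$ is differentiable, which is almost everywhere. By dominated convergence,

$$s_\varepsilon(y,z)\to s_0(y,z)=\pi(y)\,\mathcal N\{z;0,\tfrac12\nabla T(T^{-1}y)\}\quad\text{in }L^1\{(1+|z|^2)\,dy\,dz\}.\tag{6}$$

Let $S$ be the law of $(TX^\circ,Y^\circ)$, and $S^\top$ its image under exchange of the components. In the coordinates $(y,z)$, the density of $S^\top$ is $s_\varepsilon(y+\varepsilon^{1/2}z,-z)$. It also converges to $s_0$ in the norm of (6), because translations are continuous in $L^1$ and $s_0$ is even in $z$.

The measure $S\wedge S^\top$ has two equal marginals. In $S$, replace it by the measure on the diagonal with those marginals. The result still couples $\pi$ and $\pi_\varepsilon$, and its cost is

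$$\int|y-y'|^2\,d(S-S\wedge S^\top)=o(\varepsilon).$$

Thus $\omega=o(\varepsilon)$.

Since $\pi_\varepsilon\to\pi$ in $W_2$, lower semicontinuity of $\mathrm{KL}(\cdot\mid\gamma)$ gives $\limsup H(\pi_\varepsilon)\le H(\pi)$. By (i), $\mathbb EG(X,Y)=\mathbb EG(X',Y')+o(\varepsilon)$. Comparing (5) with (4) at $\theta=\varepsilon$ now gives

$$k_\varepsilon:=\mathrm{KL}\{\mathrm{Law}(X,Y)\mid\eta\otimes K_\varepsilon\}\to0.$$

Put $\zeta=\varepsilon^{-1/2}(Y-TX)$. By Pinsker's inequality, the law of $(TX,\zeta)$ converges to $s_0$ in total variation. The variational inequality for relative entropy gives, for each $R$,

$$\frac1{2\lambda}\mathbb E(|\zeta|^21_{|\zeta|>R})\le k_\varepsilon+\log\Big(1+C\int_{|z|>R}e^{-|z|^2/(2\lambda)}dz\Big).$$

So $|\zeta|^2$ is uniformly integrable, and the convergence holds in the norm of (6). Since $s_0$ is centered in $z$, we get $\mathbb E(\zeta\mid X)\to0$ in $L^1$, and then in $L^2$.

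The optimal coupling from the absolutely continuous law $\eta$ to $\alpha$ is induced by a map. Hence $X'$ is a function of $X$, and $\mathbb E(\zeta\mid X')\to0$ in $L^2$. As $a=o(\varepsilon)$, we have in $L^2$

$$Y'-TX'=\varepsilon^{1/2}\zeta+o(\varepsilon^{1/2}),\qquad \hat Y-TX'=o(\varepsilon^{1/2}),\qquad Y'-\hat Y=\varepsilon^{1/2}\zeta+o(\varepsilon^{1/2}).$$

Finally, expand $f(Y')$ about $\hat Y$. The linear term has mean zero. Both $Y'-TX$ and $\hat Y-TX$ tend to zero in probability, $TX$ has a fixed law, and $\nabla^2f$ is bounded and continuous. By uniform integrability,

$$\varepsilon^{-1}\mathbb E\{f(Y')-f(\hat Y)\}=\tfrac12\mathbb E\{\zeta^\top\nabla^2f(TX)\zeta\}+o(1).$$

Convergence to $s_0$ gives the stated limit. $\square$

**A.2. Proof of Theorem 1.** Let $a_t=W_2^2(\eta_t^N,\eta_t)$. For a small $c\in(0,1]$, the bound $a_t\le c$ implies $\eta_t^N(g_t)\ge\eta_t(g_t)/2$, because $g_t$ is Lipschitz. On this event, Lemma A.2 gives $W_2^2(\pi_t^N,\pi_t)\le Ca_t$. Lemma A.3(i), applied to $\eta_t^N$ and $\pi_t^N$, then gives

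$$D_t+\frac1N\sum_i|\hat X_t^i-T_tX_t^i|^2=\frac1N\sum_{i,j}p_{ij}|X_t^j-T_tX_t^i|^2\le C(a_t+\varepsilon_N).\tag{7}$$

We always have

$$W_2^2(\hat\pi_t^N,\pi_t)\le\frac2N\sum_i|\hat X_t^i-T_tX_t^i|^2+2\lambda_t^2a_t.\tag{8}$$

By Lemma A.1 and (H2), $\mathbb Ea_0\le Cr_N$ and

$$\mathbb E(a_{t+1}\mid\mathcal F_t)\le2L_{t+1}^2W_2^2(\hat\pi_t^N,\pi_t)+Cr_N.\tag{9}$$

Since $\mathbb P(a_t>c)\le\mathbb E(a_t\wedge1)/c$, these bounds imply $\mathbb E(a_{t+1}\wedge1)\le C\{\mathbb E(a_t\wedge1)+\delta_N\}$. Induction gives $\mathbb E(a_t\wedge1)\le C\delta_N$, and (i) follows from (7) and (8).

For (ii), we have $a_0=o_P(\varepsilon_N)$. Suppose that $a_t=o_P(\varepsilon_N)$. Apply Lemmas A.2 and A.3(ii) along almost surely convergent subsequences. They show that $B_t(f)/\varepsilon_N\to\beta_t(f)$ in probability, and that the right side of (8) is $o_P(\varepsilon_N)$. By (9), $a_{t+1}=o_P(\varepsilon_N)$, which closes the induction.

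For (iii), we first prove that

$$\mathbb P\{B_t(f)\ge cN^{-2/d}\}\to1\quad\text{for some }c>0.\tag{10}$$

The idea is that a particle of weight below $1/N$ cannot fill a row of the matrix, so it must be averaged with other particles. We drop the index $t$ from the particles.

The positive function $v_t$ has mean one under $\eta_t$ and is not almost surely constant. So there are $\theta,R>0$ such that the open set $O=\{|x|<R,\ 2\theta<v_t(x)<1-2\theta\}$ has mass $\eta_t(O)=4q>0$. As $a_t\to0$ in probability, the following holds with probability tending to one: at least $3qN$ particles lie in $O$, and each of them satisfies $\theta\le Nw_t^j\le1-\theta$.

Put $r=\vartheta N^{-1/d}$ with $\vartheta\le1$. Call a particle *isolated* if no other particle is at distance less than $r$ from it. Given the past, the particles are independent with bounded densities. The conditional mean number of nonisolated particles is therefore at most $C\vartheta^dN$, which is at most $qN$ for small $\vartheta$. Moving one particle changes this number by at most a constant depending on $d$, since a ball of radius $r$ contains at most $3^d$ points that are $r$-separated. By the Efron–Stein inequality, its conditional variance is at most $CN$. So, with probability tending to one, the set $J$ of indices of isolated particles in $O$ satisfies $|J|\ge qN$.

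Let $\nabla^2f\ge c_0I$ on the ball of radius $R+2$, with $c_0>0$. Taylor's formula and convexity give

$$f(y)-f(x)-\nabla f(x)\cdot(y-x)\ge\tfrac12c_0\min(|y-x|^2,1)$$

whenever $|x|\le R+1$ or $|y|\le R+1$. Let $\Gamma_i$ be the sum over $j$ in (1), for fixed $i$. There are two cases.

- Some $k\in J$ satisfies $|X^k-\hat X^i|<r/2$. Then $|\hat X^i|\le R+1$, and every other particle is at distance at least $r/2$ from $\hat X^i$. Hence $\Gamma_i\ge c_0r^2(1-p_{ik})/8$. Also, $\sum_{j\in J}p_{ij}(1-p_{ij})\le2(1-p_{ik})$.
- No such $k$ exists. Then $\Gamma_i\ge(c_0r^2/8)\sum_{j\in J}p_{ij}$.

In both cases, $\Gamma_i\ge(c_0r^2/16)\sum_{j\in J}p_{ij}(1-p_{ij})$. For $j\in J$, the column sum $\sum_ip_{ij}$ lies in $[\theta,1-\theta]$, so $\sum_ip_{ij}(1-p_{ij})\ge\theta^2$. Thus $B_t(f)\ge c_0q\theta^2r^2/16$, which proves (10).

Every subsequence has a further subsequence along which $\varepsilon_N/r_N$ either stays bounded or tends to infinity. In the first case use (10). In the second, use (ii) and $\beta_t(f)>0$. In both cases $\mathbb P\{B_t(f)\ge c\delta_N\}\to1$ along that subsequence, for some $c>0$. This proves (iii). $\square$

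**A.3. Proofs of Theorem 2 and Proposition 2.** Put $A_0=1$ and $A_{s+1}=Z_s^N/Z_s$. These variables are bounded by a constant. Define the sampling errors

$$\Delta_0=(\eta_0^N-\eta_0)(h_0),\qquad\Delta_s=(\eta_s^N-\hat\pi_{s-1}^NM_s)(h_s).$$

We have $A_{s-1}\eta_{s-1}^N(h_{s-1})=A_s\pi_{s-1}^N(M_sh_s)$ and $\eta_0(h_0)=\pi_t(\varphi)$. Telescoping gives

$$A_{t+1}\pi_t^N(\varphi)-\pi_t(\varphi)=\sum_{s=0}^tA_s\Delta_s-\sum_{s=1}^tA_sB_{s-1}(M_sh_s).\tag{11}$$

Conditional independence gives $\mathbb E|\Delta_s|\le\|h_s\|_\infty N^{-1/2}$. By (2) and (H2),

$$|B_{s-1}(M_sh_s)|\le C\|h_s\|_\infty(D_{s-1}\wedge1).\tag{12}$$

By Theorem 1(i), the left side of (11) therefore has $L^1$ norm at most $C\|g_t\varphi\|_\infty(N^{-1/2}+\delta_N)$. The choice $\varphi=1$ bounds $\mathbb E|A_{t+1}-1|$, and the two bounds together give (i).

In particular, each $A_s$ tends to one in probability. Applying (11) to $\bar\varphi$, we get

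$$\pi_t^N(\varphi)-\pi_t(\varphi)=\sum_{s=0}^t\Delta_s-\sum_{s=1}^tB_{s-1}(M_sh_s)+o_P(N^{-1/2}+\delta_N),\tag{13}$$

where the $h_s$ are built from $\bar\varphi$. The same expansion holds for $\log(Z_t^N/Z_t)$, with the $h_s$ built from $1$.

The first sum is handled by conditioning on the past, as in Chopin (2004, Lemma A.1). Given $\mathcal F_{s-1}$, the variable $N^{1/2}\Delta_s$ is a normalized sum of independent, centered, uniformly bounded terms. Its conditional variance is $\hat\pi_{s-1}^N\{M_s(h_s^2)-(M_sh_s)^2\}$. The integrand is bounded and continuous, so by Theorem 1(i) this variance converges in probability to the corresponding term of $V_t$. The conditional characteristic function thus converges in probability to a deterministic Gaussian one. Conditioning successively on $\mathcal F_{t-1},\dots,\mathcal F_0$ gives

$$N^{1/2}\sum_{s=0}^t\Delta_s\xrightarrow{\mathcal D}\mathcal N(0,V_t).\tag{14}$$

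This holds in every dimension.

In case (ii) with $\kappa=0$, the second sum in (13) is $O_P(\delta_N)=o_P(N^{-1/2})$. In case (ii) with $\kappa>0$, and in case (iii), we have $\varepsilon_N/r_N\to\infty$. The second sum is then $\varepsilon_N\{b_t+o_P(1)\}$, by Theorem 1(ii). This proves (ii) and (iii). For the transformed particles, subtract $B_t(\varphi)$ and apply Theorem 1 once more.

For Proposition 2, the average conditional law of the new particles is $\pi_t^NM_{t+1}$. Inequality (9) holds with $\pi_t^N$ in place of $\hat\pi_t^N$, so Theorem 1(i) remains valid. Center $\Delta_s$ at $\pi_{s-1}^NM_s$. The second sum in (11) then disappears. The conditional variance of $N^{1/2}\Delta_s$ becomes

$$\pi_{s-1}^N\{M_s(h_s^2)-(M_sh_s)^2\}+\frac1N\sum_i\operatorname{Var}_{j\sim p_{i\cdot}}\{M_sh_s(X_{s-1}^j)\}.$$

The function $M_sh_s$ is bounded with bounded Hessian, hence Lipschitz. The last term is therefore at most $CD_{s-1}$, which tends to zero in probability. So (14) still holds, and the proposition follows. $\square$

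**A.4. Proof of Theorem 3.** Let $f\in\mathcal S$ have an everywhere positive definite Hessian. Then $\delta_N/B_0(f)=O_P(1)$. For $d\ge3$ this is Theorem 1(iii). For $d\le2$ the hypothesis forces $\varepsilon_N/r_N\to\infty$, and it follows from Theorem 1(ii). Since $B_0(f)\ge0$, every limit law of $B_0(f)/\delta_N$ has mean at least some $c_f>0$, which does not depend on the subsequence. By Theorem 1(i) and Fatou's lemma, $D_0/\delta_N$ is tight and its limit laws have mean at most $C$.

Now write

$$\hat\pi_0^N(|\cdot|^2)-\pi_0(|\cdot|^2)=(\pi_0^N-\pi_0)(|\cdot|^2)-D_0.$$

The first term on the right is an importance sampling error. After multiplication by $N^{1/2}$ it has a centered Gaussian limit, because $g_0$ is bounded and $\eta_0$ has all moments. The sequence $(N^{1/2}\delta_N)^{-1}$ is bounded. Taking joint subsequential limits proves the first assertion.

For the second, let $\psi(y)=(1+|y|^2)^{1/2}$ and $f=M_1\psi$. Since $F$ is invertible, $f$ belongs to $\mathcal S$ and has an everywhere positive definite Hessian. Let $\chi$ be a smooth, compactly supported function with values in $[0,1]$, equal to one on the unit ball. For large $k$, put

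$$\psi_k(y)=\{\psi(y)-c_k\}\chi(y/k),$$

with $c_k$ chosen so that $\eta_1(\psi_k)=0$. The $c_k$ are bounded, and differentiation gives $\|\nabla^2(\psi_k-\psi)\|_\infty\le C/k$. By (2),

$$|B_0(M_1\psi_k)-B_0(f)|\le CD_0/k.$$

Fix $k$ so large that every limit law of $B_0(M_1\psi_k)/\delta_N$ has mean at least $c_f/2$. Take $\varphi=\psi_k/v_1$. Then $\pi_1(\varphi)=0$ and $h_1=\psi_k$, so the conclusion follows from (13) and (14) with $t=1$. $\square$

**A.5. Proof of Proposition 1.** Condition (H2) follows by differentiating the Gaussian density. For (H3), we use the following result of Gwóźdź (2026, Corollary 3.6).

*Let two laws with finite second moments have densities proportional to $e^{-U-\phi}$ and $e^{-U'-\phi'}$. Suppose that $U,U'$ are continuous, $\nabla^2U\le\Lambda I$, $\nabla^2U'\ge\varkappa I$ with $\varkappa>0$, and $\phi,\phi'$ are $L$-Lipschitz. Then the optimal map from the first law to the second is Lipschitz, with a constant depending only on $\Lambda,\varkappa,L$.*

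When $\phi=\phi'=0$, this is the contraction theorem of Caffarelli (2000), which suffices for affine dynamics and log-concave likelihoods.

Let $\mathcal K$ be the class of densities $e^{-U-\phi}$ with $U$ strongly convex, $\phi$ Lipschitz and $\nabla^2(U+\phi)$ bounded above. By the quoted result, optimal maps between members of $\mathcal K$ are Lipschitz in both directions. Since $\gamma\in\mathcal K$, it suffices to show that $\eta_t,\pi_t\in\mathcal K$. The class contains $\eta_0$ and is preserved by weighting with $g_t$, so only propagation needs checking.

For any law $\mu$, the density $q$ of $\mu M_t$ satisfies

$$-\nabla\log q(y)=\Sigma_t^{-1}[y-\mathbb E\{m_t(X)\mid y\}],\qquad-\nabla^2\log q\le\Sigma_t^{-1},\tag{15}$$

where $X\sim\mu$ and $y\sim M_t(X,\cdot)$. If $m_t$ is bounded, (15) shows that $q\in\mathcal K$, with constants that do not depend on $\mu$.

If $m_t$ is affine, let $\mu=e^{-U-\phi}\in\mathcal K$, with $U$ $\varkappa$-strongly convex and $\phi$ $L$-Lipschitz. Let $q_0$ be the density obtained by propagating the law proportional to $e^{-U}$. It is strongly log-concave, by Prékopa's theorem. In this second model, the conditional law of $X$ given $y$ is $\varkappa$-strongly log-concave. The conditional law in the first model is obtained from it by weighting with $e^{-\phi}$. The logarithmic Sobolev and Talagrand inequalities for strongly log-concave laws bound the $W_2$ distance between these two laws by $L/\varkappa$. Their means thus differ by at most $L/\varkappa$. By (15), $\log(q/q_0)$ is Lipschitz, and $q\in\mathcal K$. $\square$

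**A.6. Proof of Theorem 4.** In this proof, constants do not depend on time. By (b) and the first step in the proof of Lemma A.2, $g_s(y)\ge ce^{-C|y|^2}$. By (a), the transition densities have a lower bound of the same form. Hence $M_sg_s\ge c$ and $\eta_0(g_0)\ge c$.

*Local errors.* Let $\bar\eta_s=\hat\pi_{s-1}^NM_s$, with $\bar\eta_0=\eta_0$. By (15), this random law and its weighted version belong to $\mathcal K$ with deterministic constants. They therefore satisfy (H3) uniformly, and their densities and variances are uniformly bounded. Lemma A.1, applied conditionally with $\nu=\bar\nu=\bar\eta_s$, gives $\mathbb EW_2^2(\eta_s^N,\bar\eta_s)\le Cr_N$. Deriving (7) with $\bar\eta_s$ in place of $\eta_s$, we obtain

$$\sup_s\mathbb E(D_s\wedge1)\le C\delta_N.\tag{16}$$

*Forgetting.* Fix $t$. Put $q_t=1$ and $q_s=M_{s+1}(g_{s+1}q_{s+1})$ for $s<t$, and let $R_s=\sup q_s/\inf q_s$. The chi-square divergence between $M_{s+1}(x,\cdot)$ and $M_{s+1}(x',\cdot)$ is uniformly bounded. The Cauchy–Schwarz inequality therefore gives

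$$q_s(x)^2\le C(\sup q_{s+1})\,q_s(x').$$

Also $q_s(x')\ge c\inf q_{s+1}$. Hence $R_s^2\le CR_{s+1}$, and the $R_s$ are uniformly bounded.

Consequently, the Markov kernels

$$\tilde M_{s+1}(x,dy)=M_{s+1}(x,dy)\,g_{s+1}(y)q_{s+1}(y)/q_s(x)$$

are all bounded below by a fixed measure $ce^{-C|y|^2}dy$. For some $\rho<1$, the function $k_s=\tilde M_{s+1}\cdots\tilde M_t\varphi$ thus has oscillation at most $2\rho^{t-s}\|\varphi\|_\infty$.

*Summation.* We use the telescoping argument of Del Moral and Guionnet (2001). Let

$$J_s(\mu)=\mu(g_sq_sk_s)/\mu(g_sq_s),\qquad\mu_0=\eta_0,\qquad\mu_s=\pi_{s-1}^NM_s.$$

Then $J_s(\mu_s)=J_{s-1}(\eta_{s-1}^N)$, so that

$$\pi_t^N(\varphi)-\pi_t(\varphi)=\sum_{s=0}^t\{J_s(\eta_s^N)-J_s(\mu_s)\}.$$

Put $f_s=g_sq_s\{k_s-J_s(\mu_s)\}/\sup q_s$. This function is determined by $\mathcal F_{s-1}$, and it satisfies $\mu_s(f_s)=0$ and $\|f_s\|_\infty\le2\rho^{t-s}\|\varphi\|_\infty$.

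The $s$th summand is always at most $2\rho^{t-s}\|\varphi\|_\infty$ in absolute value. On the event $\{\eta_s^N(g_s)\ge c/2\}$, it is also at most $C|\eta_s^N(f_s)|$. The complement of this event has probability at most $C/N$, by Chebyshev's inequality. Finally,

$$\eta_s^N(f_s)=(\eta_s^N-\bar\eta_s)(f_s)-B_{s-1}(M_sf_s),$$

where the last term is absent for $s=0$. By conditional independence, (12) and (16), the $s$th summand has $L^1$ norm at most $C\rho^{t-s}\|\varphi\|_\infty(N^{-1/2}+\delta_N)$. Summing over $s$ completes the proof. $\square$
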